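\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cF}{\mathcal{F}}

\title{Short proofs for Ramsey numbers of hypergraphs with $m$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Fox and Sudakov proved that, for fixed $k\ge 3$ and $q\ge 2$, the $q$-color Ramsey number of a $k$-uniform hypergraph with $m$ edges and no isolated vertices is at most $\tw_k(O(\sqrt m))$, and that this is best possible when $q\ge 4$. We give short proofs of both statements. The upper bound comes from adding a Sauer--Shelah type count to the greedy argument of Erd\H{o}s and Rado. For the lower bound, we replace the construction based on expanders by an explicit one: take disjoint blocks of constant size and make the union of any two of them a clique.
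\end{abstract}

\section{Introduction}

Given a $k$-uniform hypergraph $H$, let $r_k(H;q)$ be the least $N$ for which every coloring of the $k$-subsets of an $N$-element set with $q$ colors has a monochromatic copy of $H$. For the complete hypergraph on $t$ vertices we write $r_k(t;q)$. These numbers are measured by the tower function, given by $\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$. For fixed $k$ and $q$, Erd\H{o}s and Rado~\cite{ER} proved that
\begin{equation}\label{eq:ER}
r_k(t;q)\le \tw_k(O(t)).
\end{equation}
In the opposite direction, Erd\H{o}s~\cite{E} showed that $r_2(t;2)>2^{t/2}$ for $t\ge 3$. Starting from this, the stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{GRS}) matches~\eqref{eq:ER} once four colors are available.

Erd\H{o}s and Graham~\cite{EG} asked how large the Ramsey number of a graph with $m$ edges and no isolated vertices can be. The answer is $2^{\Theta(\sqrt m)}$, as shown by Sudakov~\cite{S} for two colors and recently by Dragani\'c and Sudakov~\cite{DS} for any fixed number of colors. For hypergraphs, the answer is given by the following two theorems of Brada\v{c}, Fox and Sudakov~\cite{BFS}. The case $k\ge4$ of the first and the case $k=3$ of the second are due to Conlon, Fox and Sudakov~\cite{CFS1}.

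\begin{theorem}\label{thm:upper}
For all $k\ge 3$ and $q\ge 2$ there is $C=C(k,q)$ such that $r_k(H;q)\le \tw_k(C\sqrt m)$ whenever $H$ is a $k$-uniform hypergraph with $m$ edges and no isolated vertices.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $k\ge 2$ there is $c=c(k)>0$ such that, for all sufficiently large $m$, some $k$-uniform hypergraph $H$ with exactly $m$ edges and no isolated vertices satisfies $r_k(H;4)\ge \tw_k(c\sqrt m)$.
\end{theorem}

In~\cite{BFS}, Theorem~\ref{thm:lower} is stated for all $m\ge1$ and proved for large $m$. For $k\le 3$, the remaining values are covered by decreasing $c$. For $k\ge4$ some restriction is necessary, because a single edge has Ramsey number $k$, which is less than $\tw_k(c)$ for every $c>0$.

The proof of Theorem~\ref{thm:upper} in~\cite{BFS} splits the vertices dyadically by degree to find a vertex coloring whose class sizes have a small product. It then applies supersaturation and a hypergraph K\H{o}v\'ari--S\'os--Tur\'an theorem. Another route is suggested by the embedding algorithm of~\cite{DS}, which applies to hypergraphs of bounded degree. That algorithm runs in rounds and keeps track of bad tuples for each unembedded vertex. We need neither a bound on the product nor an embedding algorithm, since we find a complete multipartite hypergraph with parts large enough to contain $H$ trivially. Let $K^{(k)}_t(s)$ have $t$ parts of size $s$, with an edge on every $k$-set that meets $k$ different parts.

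\begin{theorem}\label{thm:blowup}
Let $t\ge k\ge 2$, $q\ge 2$ and $s\ge 1$, and put $r=r_{k-1}(t;q)$. Then
\[ r_k\big(K^{(k)}_t(s);q\big)\le q^{6(2rs)^{k-1}}. \]
\end{theorem}

The closest earlier result that we know is due to Conlon, Fox and Sudakov~\cite{CFS2}. It treats $k=3$ and gives the bound $2^{q^{2r'}s^2}$, where $r'=r_2(t-1;q)$. Its dependence on $t$ is one exponential too large for our purpose.

The proof of Theorem~\ref{thm:lower} in~\cite{BFS} builds a hypergraph from the paths in a sparse random graph and uses expansion repeatedly to analyze its copies in a stepping-up coloring. Later work on bounded degree hypergraphs~\cite{BHS} rests on a variant of the same construction. We use the following hypergraph instead.

\begin{defn}
The hypergraph $H_k(n,b)$ has $n\ge2$ disjoint \emph{blocks} of $b$ vertices each. Its edges are the $k$-sets that lie in the union of two blocks.
\end{defn}

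This extends the $3$-uniform example of~\cite{CFS1}, whose analysis in effect uses only the edges of $H_3(n,2)$. With larger blocks, still of constant size, the family survives stepping up to any uniformity.

We prove Theorems~\ref{thm:blowup} and~\ref{thm:upper} in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The only outside results used are~\eqref{eq:ER} and the bound of Erd\H{o}s quoted above. Implicit constants may depend on $k$ and $q$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The greedy argument of Erd\H{o}s and Rado~\cite{ER} produces a sequence of vertices in which the color of a $k$-set does not depend on its last vertex. There are many choices at each step, so many such sequences have the same color pattern. We show that, on some large set of coordinates, these sequences cover a product of $s$-element sets. Ramsey's theorem in uniformity $k-1$, applied to those coordinates, then finishes the proof. The idea of starting with a longer sequence and giving up some of its coordinates was suggested by~\cite{DS}.

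\begin{defn}
Fix $s\ge1$. A \emph{box} in $[N]^L$ consists of a set $I\subseteq[L]$ and an $s$-element set $B_i\subseteq[N]$ for each $i\in I$. A family $\cF\subseteq[N]^L$ \emph{shatters} the box if, for every choice of elements $x_i\in B_i$, some $w\in\cF$ has $w_i=x_i$ for all $i\in I$. In particular, the box with $I=\emptyset$ is shattered exactly when $\cF$ is nonempty.
\end{defn}

The next lemma is a crude version of the Sauer--Shelah lemma~\cite{Sa,Sh} for large alphabets, in the counting form of Pajor~\cite{P}. Bounds of this kind are known in learning theory; see~\cite{N} for $s=2$ and~\cite{CP,DSS} for general $s$. The proof is the usual induction.

\begin{lemma}\label{lem:box}
Every family $\cF\subseteq[N]^L$ shatters at least $|\cF|/s^L$ boxes.
\end{lemma}

\begin{proof}
The case $L=0$ is trivial. For $L\ge1$, let $\cF_x=\{u\in[N]^{L-1}:(u,x)\in\cF\}$. For a box $B$ in $[N]^{L-1}$, let $d(B)$ be the number of $x$ for which $\cF_x$ shatters $B$. By induction,
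\[ \sum_B d(B)\ge \sum_x|\cF_x|/s^{L-1}=|\cF|/s^{L-1}. \]
If $d(B)>0$, then $\cF$ shatters $B$. It also shatters each box obtained from $B$ by adding the coordinate $L$ and taking any $s$ of these values $x$ as $B_L$. This gives $1+\binom{d(B)}{s}\ge d(B)/s$ boxes. Different $B$ give different boxes, so summing over $B$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Put $L=2rs$, $Q=q^{L^{k-1}}$ and $N=Q^6$, and note that $Q\ge 2L\ge 4s$. Let $\chi$ be a $q$-coloring of the $k$-subsets of $[N]$.

We choose vertices $w_1,\dots,w_L$ in turn from a pool, which is initially $[N]$. In step $i$, remove any vertex $w_i$ from the pool. Then, for each $(k-1)$-set $S\subseteq[i]$ containing $i$, let $\psi(S)$ be a most frequent value of $\chi(\{w_j:j\in S\}\cup\{x\})$ over the vertices $x$ of the current pool, and keep only the vertices with this value. The resulting sequence has distinct entries and satisfies
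\begin{equation}\label{eq:pattern}
\chi(\{w_{i_1},\dots,w_{i_k}\})=\psi(\{i_1,\dots,i_{k-1}\})\qquad\text{for all } i_1<\dots<i_k.
\end{equation}
In total, the pool loses $L$ chosen vertices and shrinks $\binom{L}{k-1}$ times by a factor of at most $q$. Hence there are always at least $N/Q-L\ge Q^5/2$ choices for $w_i$. There are at most $Q$ possible colorings $\psi$. So for one of them, the family $\cF$ of sequences of distinct vertices satisfying~\eqref{eq:pattern} has size
\[ |\cF|\ge (Q^5/2)^L/Q\ge (Q^4/2)^L\ge (2sQ^3)^L=(2s)^LN^{rs}. \]

By Lemma~\ref{lem:box}, $\cF$ shatters at least $2^LN^{rs}$ boxes. At most $2^LN^{(r-1)s}$ boxes have fewer than $r$ coordinates, so $\cF$ shatters a box $(B_i)_{i\in I}$ with $|I|\ge r$. The sets $B_i$ are disjoint, since members of $\cF$ have distinct entries. By the definition of $r$, some $t$-set $J\subseteq I$ is monochromatic under $\psi$, say red. Any $k$ vertices taken from different sets $B_i$ with $i\in J$ occur, in the corresponding coordinates, in one member of $\cF$. By~\eqref{eq:pattern} they form a red edge. Thus these sets are the parts of a red $K^{(k)}_t(s)$.
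\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
As in~\cite{CFS1}, partition $V(H)$ into the smallest number $t$ of classes such that no edge has two vertices in one class. Any two classes meet a common edge, as otherwise they could be merged. Hence $\binom t2\le m\binom k2$, and so $t\le k\sqrt m$. Each class has at most $m$ vertices, because no vertex is isolated. Therefore $H\subseteq K^{(k)}_t(m)$, and Theorem~\ref{thm:blowup} gives
\[ \log_2 r_k(H;q)\le 6\log_2 q\cdot\big(2m\cdot r_{k-1}(t;q)\big)^{k-1}. \]
By~\eqref{eq:ER} and $k\ge3$, the right side is a product of $O(1)$ factors, each at most $\tw_{k-1}(O(\sqrt m))$. Since $\tw_{k-1}(x)^2\le\tw_{k-1}(2x)$ for $x\ge1$, the product is also at most $\tw_{k-1}(O(\sqrt m))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Setup}

This subsection describes the coloring of Erd\H{o}s and Hajnal (see~\cite{GRS}) and its standard properties. For distinct nonnegative integers $x$ and $y$, let $\delta(x,y)$ be the highest position at which their binary expansions differ, with positions numbered from $0$. If $x<y<z$, then $y$ has digit $1$ at position $\delta(x,y)$ and digit $0$ at position $\delta(y,z)$. It follows that
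\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)\qquad\text{and}\qquad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
The \emph{type} of the triple is \emph{increasing} if $\delta(x,y)<\delta(y,z)$, and \emph{decreasing} otherwise. A set is increasing or decreasing if all its triples are, and in either case it is \emph{monotone}. We write $\delta(X)$ for the set of all values $\delta(x,y)$ with distinct $x,y\in X$.

\begin{lemma}\label{lem:monotone}
Let $X$ be a finite nonempty monotone set. Then $|\delta(X)|=|X|-1$, disjoint subsets $Y,Y'$ of $X$ satisfy $\delta(Y)\cap\delta(Y')=\emptyset$, and every $(k-1)$-subset of $\delta(X)$ equals $\delta(e)$ for some $k$-set $e\subseteq X$.
\end{lemma}

\begin{proof}
Suppose that $X$ is increasing. Let $x=\min X$, and put $f(y)=\delta(x,y)$ for $y\in X\setminus\{x\}$. For $x<y<z$ in $X$, \eqref{eq:delta} gives $f(y)<\delta(y,z)=f(z)$. Thus $f$ is injective, and $\delta(Y)=f(Y\setminus\{\min Y\})$ for every nonempty $Y\subseteq X$. This gives the first two assertions. For the third, given $S\subseteq\delta(X)$, take $e=\{x\}\cup f^{-1}(S)$. If $X$ is decreasing, use maxima in place of minima.
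\end{proof}

Let $k\ge3$, and let $\phi$ be a coloring of the $(k-1)$-subsets of $\{0,\dots,N-1\}$, with colors $1,2$ if $k=3$ and colors $1,2,3,4$ if $k\ge4$. We define a $4$-coloring $\phi^+$ of the $k$-subsets $e$ of $\{0,\dots,2^N-1\}$. For $k=3$, let $\phi^+(e)=\phi(\delta(e))$ if $e$ is increasing, and $\phi^+(e)=\phi(\delta(e))+2$ if $e$ is decreasing. For $k\ge4$, let
\[
\phi^+(e)=\begin{cases}
\phi(\delta(e)) &\text{if $e$ is monotone,}\\
1 &\text{if $e$ is not monotone and its first triple is increasing,}\\
2 &\text{if $e$ is not monotone and its first triple is decreasing,}
\end{cases}
\]
where the first triple consists of the three smallest elements. For every $k\ge 3$, the color of a monotone $k$-set $e$ determines $\phi(\delta(e))$.

\subsection{Proof outline}

By Lemma~\ref{lem:monotone}, $\delta$ turns a monotone monochromatic clique of $\phi^+$ into a monochromatic clique of $\phi$. Given a monochromatic copy of our hypergraph, we therefore want to shrink the blocks until the union of any two is monotone. We first make each block monotone, which we can afford because the block size is an arbitrary constant. We then keep half of the blocks, all of one type, and remove a few elements from both ends of each. If a union still contained a triple of the other type, the removed elements would give edges of two different colors.

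\subsection{Formal proof}

\begin{lemma}\label{lem:step}
Let $k\ge3$, $n\ge2$, $b\ge1$ and $b'=r_3(b+k+1;2)$. If $\phi$ has no monochromatic $H_{k-1}(n,b)$, then $\phi^+$ has no monochromatic $H_k(2n,b')$.
\end{lemma}

\begin{proof}
Suppose that $\phi^+$ has a monochromatic $H_k(2n,b')$. Coloring triples by their type, we find a monotone subset of size $b+k+1$ in each block. Some $n$ of these subsets, $A_1,\dots,A_n$, have the same type. We assume that they are increasing; otherwise, exchange the two types in what follows. Remove the two smallest and the $k-2$ largest elements of $A_i$, leaving a set $B_i$ of size $b+1$.

We claim that $B_i\cup B_j$ is increasing for all $i\ne j$. For $k=3$ this holds because the color of a triple determines its type. Let $k\ge4$, and suppose that $x_3<x_4<x_5$ is a decreasing triple in $B_i\cup B_j$. Let $x_1<x_2$ be the two small elements removed from the block of $x_3$, and let $x_6<\dots<x_{k+3}$ be the $k-2$ large elements removed from the block of $x_5$. Then $x_1<\dots<x_{k+3}$. Put
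\[ T_p=\{x_p,x_{p+1},x_{p+2}\}\quad(1\le p\le5),\qquad e_p=\{x_p,\dots,x_{p+k-1}\}\quad(1\le p\le4). \]
The triples $T_1$ and $T_5$ are increasing, since each lies in $A_i$ or in $A_j$, whereas $T_3$ is decreasing. So along $T_1,\dots,T_5$ the type changes in both directions. Whenever $T_p$ and $T_{p+1}$ have different types, $e_p$ is not monotone and is colored according to the type of $T_p$. Hence both colors $1$ and $2$ occur among $e_1,\dots,e_4$. These are edges of the monochromatic copy, a contradiction which proves the claim.

Now apply Lemma~\ref{lem:monotone} to each union $B_i\cup B_j$. The sets $\delta(B_1),\dots,\delta(B_n)$ have size $b$ and are pairwise disjoint. Moreover, every $(k-1)$-subset of $\delta(B_i)\cup\delta(B_j)$ equals $\delta(e)$ for some $k$-set $e\subseteq B_i\cup B_j$. All these sets $e$ are monotone edges of the monochromatic copy, so $\phi(\delta(e))$ is the same for all of them. Thus $\delta(B_1),\dots,\delta(B_n)$ are the blocks of a monochromatic $H_{k-1}(n,b)$ in $\phi$, contrary to the assumption.
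\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b_2=1$ and $b_j=r_3(b_{j-1}+j+1;2)$ for $j\ge3$. For $n\ge2$, the bound of Erd\H{o}s gives a $2$-coloring of the pairs of a $2^n$-element set with no monochromatic $K_{2n}=H_2(2n,b_2)$. Applying Lemma~\ref{lem:step} a total of $k-2$ times, we obtain
\[ r_k\big(H_k(2^{k-1}n,b_k);4\big)>\tw_k(n). \]
This hypergraph has no isolated vertices, and it has at most $\binom{2^{k-1}n}{2}\binom{2b_k}{k}\le an^2$ edges, where $a$ depends only on $k$. Given $m\ge4a$, take $n=\lfloor\sqrt{m/a}\rfloor$ and add disjoint edges on new vertices until there are exactly $m$ edges. This does not decrease the Ramsey number, so the theorem holds with $c=1/(2\sqrt a)$.
\end{proof}

\section{Concluding remarks}

For fixed $k$, $q$ and $t$, Theorem~\ref{thm:blowup} gives $r_k(K^{(k)}_t(s);q)\le 2^{O(s^{k-1})}$, where the implicit constant now also depends on $t$. The edge density of $K^{(k)}_t(s)$ is at least $1-\binom k2/t$. Hence, for every fixed $\varepsilon>0$, any $q$-coloring of the $k$-subsets of $[N]$ has a set of $\Omega_\varepsilon((\log N)^{1/(k-1)})$ vertices in which all but an $\varepsilon$ fraction of the $k$-sets have one color. For $k=3$ this is the main result of~\cite{CFS2}.

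Our lower bound needs four colors only in the passage from graphs to $3$-uniform hypergraphs. Theorem~\ref{thm:blowup} and the block construction give no information on whether Theorem~\ref{thm:lower} holds with two or three colors when $k\ge3$.

\end{document}
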